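\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Almost no tuple generates a free group factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generating tuples of a separable $\mathrm{II}_1$ factor are generic in the sense of Baire category. We show that in the sense of measure the opposite holds for the free group factors, and more generally for any free product $M$ of two diffuse, separable, Connes embeddable tracial von Neumann algebras. For every $n\geq 2$, almost every self-adjoint $n$-tuple in $M$ admits a conjugate system and generates an irreducible subfactor of infinite index. The main step is to construct a small random perturbation, with values in $M$ itself, that gives every tuple finite expected free Fisher information. We also show that the conclusion fails for factors with property (T), and that almost every tuple does generate relative to a subfactor with a generating anticoarse space.
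\end{abstract}

\maketitle

\section*{Introduction}

Recall that a self-adjoint tuple $x$ in a $\mathrm{II}_1$ factor $M$ is \emph{generating} if $W^*(x)=M$. When $M$ is separable, the algebra generated by a Baire generic tuple is now completely understood. Gao, Kunnawalkam Elayavalli, Patchell, and Tan showed that it is a subfactor \cite{GKEPT24}, Lee and Nelson showed that it is irreducible \cite{LN25}, and OpenAI solved the generator problem by showing that any irreducible subfactor together with a generic unitary generates $M$ \cite{Ope26a}. Free entropy had long been expected to prevent $L(\F_\infty)$ from being finitely generated. Our main result shows that it does prevent \emph{almost every} tuple from generating.

Here ``almost every'' has its usual meaning for infinite dimensional spaces \cite{Chr72,HSY92}. Equip the space $M_{s.a.}^{\oplus n}$ of self-adjoint $n$-tuples with the norm $\|x\|=\max_i\|x_i\|$. A Borel set $S\subset M_{s.a.}^{\oplus n}$ is \emph{prevalent} if there is a compactly supported Borel probability measure $\mu$ on $M_{s.a.}^{\oplus n}$ such that
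\[
 \mu(\{\xi\colon x+\xi\in S\})=1\qquad\text{for every }x\in M_{s.a.}^{\oplus n},
\]
and in this case almost every tuple is said to lie in $S$. Prevalent sets are norm dense and are stable under translations and countable intersections. In finite dimensions they are the Borel sets of full Lebesgue measure.

\begin{thm}\label{thm}
Let $M=M_1*M_2$, where $M_1$ and $M_2$ are diffuse, separable, Connes embeddable tracial von Neumann algebras, and let $n\geq 2$. Then almost every $y\in M_{s.a.}^{\oplus n}$ admits a conjugate system and generates an irreducible subfactor $W^*(y)\leq M$ of infinite index. Moreover, for any amenable von Neumann subalgebra $B\leq M$, almost every $y\in M_{s.a.}^{\oplus n}$ satisfies $W^*(B,y)\neq M$.
\end{thm}

\noindent The theorem applies in particular to $L(\F_k)$ for $2\leq k\leq\infty$. Thus for these factors the irreducibility theorem of \cite{LN25} holds for measure as well as for category, whereas the generating $n$-tuples form a null set no matter how large $n$ is. It also follows that every finite generating tuple stops generating after some perturbation of arbitrarily small operator norm. The closest earlier result we know of is due to Hayes \cite{Hay26}, who constructed a $W^*$-bundle of $\mathrm{II}_1$ factors in which no finite set of continuous sections generates every fiber. Theorem~\ref{thm} gives an obstruction inside a single factor.

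The proof (see Section~\ref{sec:thm}) rests on a regularization result for Voiculescu's relative free Fisher information $\Phi^*(\,\cdot:B)$, which is finite precisely when a conjugate system relative to $B$ exists.

\begin{prop}\label{prop}
Let $M$ be as in Theorem~\ref{thm}, let $n\geq 1$, and let $0<\epsilon\leq 1$. There is a Borel probability measure $\mu$, supported on a norm compact subset of $\{\xi\in M_{s.a.}^{\oplus n}\colon\|\xi\|\leq\epsilon\}$, such that for every $R>0$
\[
 \sup_{\|x\|\leq R}\ \sup_{B\leq M\text{ amenable}}\ \int\Phi^*(x+\xi:B)\,d\mu(\xi)<\infty.
\]
\end{prop}

\noindent Voiculescu showed that $x+\epsilon s$ admits a conjugate system whenever $s$ is a free semicircular family that is free from $x$ \cite{Voi98}. This is the perturbation used in \cite{LN25}, where $s$ is found in an ultrapower. In Proposition~\ref{prop} the perturbation lies in $M$ and its distribution is fixed before $x$ is chosen. Hence $x$ may generate every possible value of $\xi$, and freeness is not available. Our substitute is a counting principle for matrix models: at a fixed resolution $x$ carries a bounded amount of information per matrix entry, so it is nearly independent of most members of a long list of independent Gaussian matrices. The measure $\mu$ picks one member of such a list at each dyadic scale.

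The proof (see Section~\ref{sec:prop}) borrows three ideas. The comparison of free and classical Fisher information comes from work on the inequality $\chi\leq\chi^*$ \cite{BCG03,JP24}. The combination of Talagrand's inequality with the Wasserstein continuity of entropy is due to Polyanskiy and Wu \cite{PW16}. The principle that one signal cannot adapt to many independent interferences is familiar in information theory (see \cite{KELW07}).

Unlike the category results above, Theorem~\ref{thm} depends on the factor. For an inclusion $P\leq M$, the \emph{anticoarse space} $L^2_\dagger(P\leq M)$ consists of the vectors in $L^2(M)$ annihilated by every bounded $P$-bimodular map into $L^2(P)\otimes L^2(P)$ (see \cite{Hay18}). We say that it generates $M$ if the only von Neumann algebra $P\leq Q\leq M$ with $L^2_\dagger(P\leq M)\subset L^2(Q)$ is $Q=M$.

\begin{thm}\label{thm:contrast}
Let $M$ be a separable $\mathrm{II}_1$ factor and let $n\geq 2$.
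\begin{enumerate}[label=(\roman*)]
\item If $M$ has property (T), then the set of generating tuples in $M_{s.a.}^{\oplus n}$ has non-empty interior. In particular, its complement is not prevalent.
\item If $P\leq M$ is a $\mathrm{II}_1$ subfactor whose anticoarse space generates $M$, then almost every $y\in M_{s.a.}^{\oplus n}$ satisfies $W^*(P,y)=M$.
\end{enumerate}
\end{thm}

\noindent This is proved in Section~\ref{sec:contrast}. The anticoarse space of $P$ contains the normalizer in $M$ of every diffuse subalgebra of $P$ (see \cite[Proposition 1.2]{Hay18}). So one can take $P$ hyperfinite in (ii) whenever $M$ is a tensor product of two $\mathrm{II}_1$ factors or has a Cartan subalgebra. In these factors almost every tuple generates over a suitable amenable subalgebra, while in the factors of Theorem~\ref{thm} almost none does over any given amenable subalgebra.

\section{Proof of Proposition~\ref{prop}}\label{sec:prop}

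Let $B\langle t_1,\ldots,t_n\rangle$ be the algebra of formal polynomials in self-adjoint variables with coefficients in $B$, and let $\partial_i$ be the derivation determined by $\partial_i(B)=0$ and $\partial_i(t_j)=\delta_{i=j}1\otimes 1$. A \emph{conjugate system} for a self-adjoint tuple $y$ relative to $B$ consists of vectors $\eta_1,\ldots,\eta_n\in L^2(W^*(B,y))$ satisfying
\[
 \langle p(y),\eta_i\rangle=(\tau\otimes\tau)\big((\partial_ip)(y)\big)\qquad\text{for all }p\in B\langle t_1,\ldots,t_n\rangle.
\]
One sets $\Phi^*(y:B)=\sum_i\|\eta_i\|_2^2$ if such vectors exist, and $\Phi^*(y:B)=\infty$ otherwise. When $B=\C$ we simply speak of a conjugate system; its existence implies that $y$ satisfies no algebraic relations \cite{MSW17}. The Riesz representation theorem gives
\begin{equation}\label{eq:variational}
 \Phi^*(y:B)=\sup_p\Psi_p(y),\qquad
 \Psi_p(y):=\sum_{i=1}^n\Big(2(\tau\otimes\tau)\big((\partial_ip_i)(y)\big)-\|p_i(y)\|_2^2\Big),
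\end{equation}
where $p$ ranges over $n$-tuples of self-adjoint elements of $B\langle t_1,\ldots,t_n\rangle$. In particular, $\Phi^*(\,\cdot:B)$ is lower semicontinuous in norm.

For $d\in\N$, equip $V_d:=M_d(\C)_{s.a.}^{\oplus n}$ with the Euclidean norm $|X|^2=d\sum_i\Tr(X_i^2)$, and denote its dimension by $D:=nd^2$. A standard Gaussian vector in $V_d$ is then an $n$-tuple of independent normalized GUE matrices. For a random vector $Y\in V_d$ with smooth positive density $\rho$, we write
\[
 h(Y)=-\EE\log\rho(Y)\qquad\text{and}\qquad\I(Y)=\EE|\nabla\log\rho(Y)|^2
\]
for its entropy and Fisher information. We write $I(\,\cdot\,;\cdot\,)$ for mutual information, and $W_2(Y,Y')$ for the quadratic Wasserstein distance between the laws of $Y$ and $Y'$. Suppose $Y$ and $Y'$ have finite second moments and $Z$ is an independent standard Gaussian vector. We need three classical facts.
\begin{enumerate}[label=(\alph*)]
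\item\label{a} The function $v\mapsto\I(Y+\sqrt vZ)$ is non-increasing on $(0,\infty)$, is at most $D/v$, and equals $2\frac{d}{dv}h(Y+\sqrt vZ)$. The last assertion is de Bruijn's identity (see \cite[Chapter 17]{CT06}).
\item\label{b} For $\sigma>0$ one has $|h(Y+\sigma Z)-h(Y'+\sigma Z)|\leq\sigma^{-1}\sqrt D\,W_2(Y,Y')$. This follows from \ref{a} and the HWI inequality for Lebesgue measure, $h(X')-h(X)\leq\I(X)^{1/2}W_2(X,X')$ (see \cite{OV00}).
\item\label{c} If $\gamma$ is the standard Gaussian measure, then $W_2(\nu,\gamma)^2$ is at most twice the relative entropy of $\nu$ with respect to $\gamma$ \cite{Tal96}.
\end{enumerate}

The following lemma is the counting principle from the introduction. The point is that $K$ does not depend on $d$, and that $X$ and $U$ may depend on $G_1,\ldots,G_K$ in an arbitrary way.

\begin{lem}\label{lem:classical}
Given $r,t,R,\theta>0$, there exists $K=K(r,t,R,\theta)\in\N$ with the following property for every $d$. Let $G_1,\ldots,G_K\in V_d$ be independent standard Gaussian vectors. On the same probability space, let $X\in V_d$ be a random vector with $\EE|X|^2\leq R^2D$ and let $U$ be a random $d\times d$ unitary. If $Z$ is a standard Gaussian vector independent of $(X,U,G_1,\ldots,G_K)$, then
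\[
 \frac1K\sum_{k=1}^K\I(X+rU^*G_kU+tZ)\leq\I(X+rZ)+\theta D.
\]
\end{lem}
\begin{proof}
Set $\sigma:=t/\sqrt3$ and fix $0<\delta<1$, to be chosen below. Let $Z_1,Z_2$ be two further standard Gaussian vectors, independent of each other and of everything else, and set $W:=X+\sigma Z_1$. By comparing volumes, the unitary group has a $\delta$-net for the operator norm with at most $(3/\delta)^{2d^2}$ elements. Let $U_0$ be a point of this net, chosen measurably, with $\|U-U_0\|\leq\delta$.

We first bound the information that $(W,U_0)$ carries about $G:=(G_1,\ldots,G_K)$. Since $Z_1$ is independent of $(X,G,U_0)$, the conditional entropy of $W$ given $(G,U_0)$ is at least $h(\sigma Z_1)$. Using the chain rule, and then the fact that Gaussians maximize entropy for a given second moment, we obtain
\[
 I(G;W,U_0)\leq 2d^2\log\frac3\delta+h(W)-h(\sigma Z_1)\leq LD,
 \qquad L:=2\log\frac3\delta+\frac12\log\Big(1+\frac{R^2}{\sigma^2}\Big).
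\]
Denote $I_k:=I(G_k;W,U_0)$. The independence of $G_1,\ldots,G_K$ implies
\begin{equation}\label{eq:budget}
 \sum_{k=1}^KI_k\leq I(G;W,U_0)\leq LD.
\end{equation}

The number $I_k$ is the expected relative entropy, with respect to $\gamma$, of the conditional law of $G_k$ given $(W,U_0)$. Applying \ref{c} to these conditional laws and enlarging the probability space, we find a standard Gaussian vector $G_k'$ that is independent of $(W,U_0)$ and satisfies $\EE|G_k-G_k'|^2\leq 2I_k$. By the unitary invariance of $\gamma$, the vector $U_0^*G_k'U_0$ is also standard Gaussian and independent of $W$. Moreover,
\[
 |U^*G_kU-U_0^*G_k'U_0|\leq 2\delta|G_k|+|G_k-G_k'|.
\]
Thus the vectors $Y_k:=W+rU^*G_kU$ and $Y':=W+rZ_2$ satisfy $W_2(Y_k,Y')\leq r(2\delta\sqrt D+\sqrt{2I_k})$. Together with \eqref{eq:budget} and the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:wasserstein}
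 \frac1K\sum_{k=1}^KW_2(Y_k,Y')\leq r\sqrt D\Big(2\delta+\sqrt{2L/K}\Big).
\end{equation}

Now we use \ref{a}, then \ref{b}, and then \ref{a} again:
\begin{align*}
 \I(Y_k+\sqrt2\sigma Z)
 &\leq\frac2{\sigma^2}\big[h(Y_k+\sqrt2\sigma Z)-h(Y_k+\sigma Z)\big]\\
 &\leq\frac2{\sigma^2}\big[h(Y'+\sqrt2\sigma Z)-h(Y'+\sigma Z)\big]+\frac{4\sqrt D}{\sigma^3}W_2(Y_k,Y')\\
 &\leq\I(Y'+\sigma Z)+\frac{4\sqrt D}{\sigma^3}W_2(Y_k,Y').
\end{align*}
The vector $Y_k+\sqrt2\sigma Z$ has the same law as $X+rU^*G_kU+tZ$. The vector $Y'+\sigma Z$ has the same law as $X+\sqrt{r^2+2\sigma^2}Z$, whose Fisher information is at most $\I(X+rZ)$ by \ref{a}. Averaging over $k$ and using \eqref{eq:wasserstein}, we obtain the claimed inequality with $4r\sigma^{-3}(2\delta+\sqrt{2L/K})$ in place of $\theta$. It remains to choose first $\delta$ small and then $K$ large.
\end{proof}

Next we need matrix models for $M$ in which a fixed infinite semicircular family is represented by GUE matrices. Let $G^{(d)}=(G^{(d)}_\alpha)_{\alpha\in\N}$, for $d\in\N$, be families of independent normalized $d\times d$ GUE matrices, all defined on one probability space.

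\begin{lem}\label{lem:model}
Let $M$ be as in Theorem~\ref{thm}. Then $M$ contains a free semicircular family $s=(s_\alpha)_{\alpha\in\N}$ with the following property. For every finite self-adjoint tuple $a$ in $M$, there are self-adjoint tuples $X^{(d)}$ of $d\times d$ matrices, depending measurably on $G^{(d)}$, such that $\|X_i^{(d)}\|\leq\|a_i\|$ for each $i$ and $(X^{(d)},G^{(d)})$ almost surely converges in moments to $(a,s)$.
\end{lem}
\begin{proof}
Choose diffuse abelian subalgebras $A_i\leq M_i$ and set $Q:=A_1*A_2\leq M$. Then $Q\cong L(\F_2)\cong L(\F_\infty)$ by \cite{Ope26b} (see also \cite{Shl26}), and so $Q$ is generated by a standard free semicircular family $s=(s_\alpha)_{\alpha\in\N}$.

Let $\mathcal M$ be a tracial ultraproduct of matrix algebras whose sizes tend to infinity. We use the following result from \cite[Section 4]{Pop14} (see also \cite{BDJ08}): if $Q_1$ and $Q_2$ are separable Connes embeddable tracial von Neumann algebras with a common amenable subalgebra $A$, then every trace-preserving embedding of $Q_1$ into $\mathcal M$ extends to one of $Q_1*_AQ_2$. Since $M=(Q*_{A_1}M_1)*_{A_2}M_2$, two applications show that every trace-preserving embedding of $Q$ into $\mathcal M$ extends to $M$.

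Enumerate the monomials in the variables of $(a,s)$ as $q_1,q_2,\ldots$, and set
\[
 e_d:=\inf_X\sum_{m=1}^\infty 2^{-m}\min\big\{1,|\tr(q_m(X,G^{(d)}))-\tau(q_m(a,s))|\big\},
\]
where $\tr=\frac1d\Tr$ and the infimum is over self-adjoint tuples with $\|X_i\|\leq\|a_i\|$. Almost surely, $G^{(d)}$ converges in moments to $s$ and $\sup_d\|G_\alpha^{(d)}\|<\infty$ for each $\alpha$ (see \cite{Voi91,AGZ10}). We claim that $e_d\to0$ on this event. Otherwise $e_d$ is bounded away from zero along a subsequence. The matrices $G^{(d)}$ define an embedding of $Q$ into an ultraproduct along this subsequence, and extending it to $M$ and lifting the image of $a$ gives a contradiction. Finally, let $X^{(d)}$ be the first tuple in a fixed countable dense set of admissible tuples that attains the infimum up to $1/d$.
\end{proof}

We now construct $\mu$. For $j\geq1$ set
\[
 r_j:=2^{-j-1}\epsilon\qquad\text{and}\qquad K_j:=K(r_j,r_{j+1},j,2^{-j}).
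\]
Partition the family $s$ from Lemma~\ref{lem:model} into $n$-tuples $s^{j,k}$, where $j\geq1$ and $1\leq k\leq K_j$, and partition the GUE matrices accordingly into $n$-tuples $G^{j,k}$. From now on we suppress $d$ from the notation. Give $\Omega:=\prod_j\{1,\ldots,K_j\}$ the product $\nu$ of the uniform probability measures, and define
\[
 \xi(\omega):=\sum_{j=1}^\infty r_js^{j,\omega_j}\qquad(\omega\in\Omega).
\]
Since $\|s^{j,k}\|=2$, this map is norm continuous and $\|\xi(\omega)\|\leq\epsilon$. Let $\mu$ be the pushforward of $\nu$.

Fix $x\in M_{s.a.}^{\oplus n}$ with $\|x\|\leq R$, an amenable subalgebra $B\leq M$, and the integer $j_0:=\lceil R\rceil+1$. Let $s'$ be a standard free semicircular $n$-tuple in a larger algebra that is free from $M$, and denote
\[
 y_J(\omega):=x+\sum_{j<J}r_js^{j,\omega_j}+r_Js'.
\]
We claim that for all $J\geq j_0$
\begin{equation}\label{eq:claim}
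 \int_\Omega\Phi^*(y_J(\omega):B)\,d\nu(\omega)\leq n(r_{j_0}^{-2}+1).
\end{equation}
This suffices: $y_J(\omega)\to x+\xi(\omega)$ in norm, so by lower semicontinuity and Fatou's lemma the same bound holds for $\int\Phi^*(x+\xi:B)\,d\mu(\xi)$.

Fix $J\geq j_0$, and note that $y_J(\omega)$ depends only on $(\omega_1,\ldots,\omega_{J-1})$, which takes finitely many values. By \eqref{eq:variational}, it is enough to bound $\int\Psi_{p^\omega}(y_J(\omega))\,d\nu(\omega)$ for an arbitrary choice of self-adjoint tuples $p^\omega$ depending only on these coordinates. We regard the finitely many $p^\omega$ as tuples of self-adjoint scalar polynomials in $t_1,\ldots,t_n$ and in a single finite self-adjoint tuple $b$ from $B$.

Apply Lemma~\ref{lem:model} to $(x,b)$ to obtain random matrices $(X,C)$. Let $C_0$ be a deterministic norm bounded sequence of self-adjoint matrix tuples converging in moments to $b$, for instance a typical realization of $C$. Because $W^*(b)$ is amenable, any two norm bounded sequences of $d\times d$ matrix tuples converging in moments to $b$ are asymptotically unitarily conjugate in $\|\cdot\|_2$ (see \cite{Jun07}). Choosing measurably from a countable dense set, we therefore find random unitaries $U$ with $\|U^*CU-C_0\|_2\to0$ almost surely as $d\to\infty$. Let $Z\in V_d$ be an independent standard Gaussian vector, and define
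\[
 X_j(\omega):=U^*\Big(X+\sum_{i<j}r_iG^{i,\omega_i}\Big)U
 \qquad\text{and}\qquad
 F_j:=\int_\Omega\I(X_j(\omega)+r_jZ)\,d\nu(\omega).
\]
For $j\geq j_0$ one has $\EE|X_j(\omega)|^2\leq(R+1)^2D\leq j^2D$. Also $X_j(\omega)$ does not depend on $\omega_j$, and
\[
 X_{j+1}(\omega)+r_{j+1}Z=X_j(\omega)+r_jU^*G^{j,\omega_j}U+r_{j+1}Z.
\]
Applying Lemma~\ref{lem:classical} for each fixed $(\omega_1,\ldots,\omega_{j-1})$ gives $F_{j+1}\leq F_j+2^{-j}D$. Since $F_{j_0}\leq Dr_{j_0}^{-2}$ by \ref{a}, we conclude that
\begin{equation}\label{eq:chain}
 F_J\leq nd^2(r_{j_0}^{-2}+1)\qquad\text{for every }d.
\end{equation}

It remains to let $d\to\infty$. Fix $\omega$, and write $Y:=X_J(\omega)+r_JZ$ and $\rho$ for its density. Substituting the deterministic tuple $C_0$ for $b$ turns $p^\omega$ into a polynomial vector field $p$ on $V_d$ with divergence $\sum_i(\Tr\otimes\Tr)(\partial_ip_i)$. Expanding $\EE|\nabla\log\rho(Y)+p(Y)|^2\geq0$ and integrating by parts yields
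\begin{equation}\label{eq:parts}
 \frac{\I(Y)}{d^2}\geq\EE\sum_{i=1}^n\Big(2(\tr\otimes\tr)\big((\partial_ip_i)(Y)\big)-\tr\big(p_i(Y)^2\big)\Big).
\end{equation}
By the choice of $U$, and the asymptotic freeness of $Z$ from matrices independent of it \cite{Voi91,AGZ10}, the pair $(Y,C_0)$ almost surely converges in moments to $(y_J(\omega),b)$. All moments of the operator norm $\|Y\|$ are bounded uniformly in $d$, so the right-hand side of \eqref{eq:parts} converges to $\Psi_{p^\omega}(y_J(\omega))$. Averaging over $\omega$ and using \eqref{eq:chain} proves \eqref{eq:claim}.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm}}\label{sec:thm}

We first observe that the properties in the theorem define Borel sets. For the existence of a conjugate system this follows from \eqref{eq:variational}. Write $\E_Q$ for the trace-preserving conditional expectation onto $Q\leq M$, and fix $a\in M$. The functions
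\[
 y\mapsto\|a-\E_{W^*(B,y)}(a)\|_2\qquad\text{and}\qquad y\mapsto\|\E_{W^*(y)'\cap M}(a)\|_2
\]
are infima of continuous functions. Indeed, the first is the infimum of $\|a-p(y)\|_2$ over $p\in B\langle t_1,\ldots,t_n\rangle$. The second is the infimum of the $2$-norms of convex combinations of elements $uau^*$, where $u$ is a product of unitaries $e^{ip(y)}$ with $p$ a self-adjoint scalar polynomial. Evaluating at countably many $a$ shows that generation and irreducibility are Borel conditions. So is the infinitude of the index of a subfactor $Q=W^*(y)$, since $[M:Q]^{-1}$ is the infimum of $\|\E_Q(a)\|_2^2/\|a\|_2^2$ over non-zero $a\geq0$ \cite{PP86}.

Let $\mu$ be the measure given by Proposition~\ref{prop} for $(n+1)$-tuples $\xi=(\xi_0,\xi_1,\ldots,\xi_n)$ and $\epsilon=1$. We will show that the distribution of $(\xi_1,\ldots,\xi_n)$ witnesses prevalence. Fix $x\in M_{s.a.}^{\oplus n}$, an amenable subalgebra $B\leq M$, and a $2$-norm dense sequence $(a_k)_{k\in\N}$ in $M_{s.a.}$. Denote
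\[
 y:=(x_1+\xi_1,\ldots,x_n+\xi_n)\qquad\text{and}\qquad y_0^{k,m}:=ma_k+\xi_0\qquad(k,m\geq1).
\]
By Proposition~\ref{prop}, for $\mu$-almost every $\xi$ all of the countably many tuples $(y_0^{k,m},y)$ admit conjugate systems relative to $B$. Fix such a $\xi$. Taking orthogonal projections of the conjugate variables shows that these tuples, as well as $y$ itself, admit conjugate systems relative to $\C$.

Let $\eta_0$ be the conjugate variable of $y_0^{1,1}$ in the tuple $(y_0^{1,1},y)$, relative to $B$. By definition, $\eta_0$ is orthogonal to $W^*(B,y)$ while $\langle y_0^{1,1},\eta_0\rangle=1$. Thus $W^*(B,y)\neq M$.

Next we use \cite[Corollary 3]{LN25}: if a tuple admits a conjugate system, then any proper subtuple of length at least two generates an irreducible subfactor of infinite index in the algebra generated by the whole tuple. Hence the inclusion
\[
 W^*(y)\leq N_{k,m}:=W^*(y_0^{k,m},y)
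\]
is irreducible and has infinite index for all $k,m$. In particular, $[M:W^*(y)]=\infty$. Finally, let $z\in W^*(y)'\cap M$ with $\tau(z)=0$. Then $\E_{N_{k,m}}(z)$ commutes with $W^*(y)$ and has trace zero, so it vanishes. Therefore $\tau(zy_0^{k,m})=0$, which gives
\[
 |\tau(za_k)|=\frac1m|\tau(z\xi_0)|\leq\frac{\|z\|_2}{m}.
\]
Letting $m\to\infty$ shows that $z$ is orthogonal to every $a_k$. So $z=0$ and $W^*(y)\leq M$ is irreducible.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:contrast}}\label{sec:contrast}

\noindent\textbf{(i):} By \cite[Proposition 1]{CJ85}, there are a finite set $F\subset M$ and $\delta>0$ with the following property: any unit vector $\zeta$ in an $M$-bimodule with $\|a\zeta-\zeta a\|<\delta$ for all $a\in F$ is within distance $\frac12$ of a central vector. We claim that an irreducible subfactor $Q\leq M$ equals $M$ as soon as
\begin{equation}\label{eq:near}
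 \|a-\E_Q(a)\|_2<\delta/\sqrt2\qquad\text{for all }a\in F.
\end{equation}
Consider the Jones projection $e_Q$ as a unit vector in $L^2(\langle M,e_Q\rangle)$. It satisfies $\|ae_Q-e_Qa\|_2=\sqrt2\|a-\E_Q(a)\|_2$, and so it is within distance $\frac12$ of a central vector. On the other hand, irreducibility gives $M'\cap\langle M,e_Q\rangle=\C$, so the squared distance from $e_Q$ to the central vectors is $1-[M:Q]^{-1}$. Hence $[M:Q]<2$, and $Q=M$ by \cite{Jon83}.

By \cite{Ope26a}, $M$ has a generating self-adjoint $n$-tuple. Thus the set of $y\in M_{s.a.}^{\oplus n}$ for which $Q=W^*(y)$ satisfies \eqref{eq:near} is non-empty, and it is open. Since $M$ does not have property $\Gamma$ \cite{CJ85}, a theorem of Shen and Shi \cite{SS19} says that the operators commuting with a non-trivial projection of $M$ are nowhere dense in $M$ for the operator norm. Applying this to $y_1+iy_2$, we see that $W^*(y)$ is irreducible for all $y$ in a dense open set. The intersection of these two open sets is non-empty and consists of generating tuples.\\

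\noindent\textbf{(ii):} Let $\pi$ be the representation of the algebraic tensor product $P\odot P^{\op}$ on
\[
 L^2(M)\oplus\big(L^2(P)\otimes L^2(P)\big).
\]
The projection onto $L^2_\dagger(P\leq M)$ is the complement of the central support of the second summand in $\pi(P\odot P^{\op})'$. It therefore lies in $\pi(P\odot P^{\op})''$, and by the Kaplansky density theorem it is a strong limit of contractions $\pi(T)$ with $T\in P\odot P^{\op}$. Note that $\|\pi(T)(1\otimes1)\|^2=(\tau\otimes\tau)(T^*T)$.

Let $(\zeta_j)_{j\geq1}$ list a countable dense subset of $L^2_\dagger(P\leq M)$, with each element appearing infinitely often. Choose $z_j\in M$ with $\|z_j-\zeta_j\|_2\leq2^{-j}$, and then $r_j>0$ with $r_j\|z_j\|\leq2^{-j}$. By the previous paragraph there are $T_j\in P\odot P^{\op}$ with
\[
 \|\pi(T_j)\|\leq1,\qquad\|\pi(T_j)\zeta_j-\zeta_j\|_2\leq2^{-j},\qquad(\tau\otimes\tau)(T_j^*T_j)<4^{-j}r_j^2.
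\]
If we write $T_j^*T_j=\sum_\ell a_\ell\otimes b_\ell^{\op}$, then for $u,v\in\U(P)$ and $w\in M$ one has
\[
 \|\pi(T_j)(u^*wv^*)\|_2^2=\sum_\ell\big\langle(ua_\ell u^*)w(v^*b_\ell v),w\big\rangle.
\]
By Dixmier's averaging theorem in the factor $P$, there are independent, finitely valued random unitaries $u_j,v_j\in\U(P)$ for which $\EE(u_ja_\ell u_j^*)$ and $\EE(v_j^*b_\ell v_j)$ are as close as we wish in norm to $\tau(a_\ell)$ and $\tau(b_\ell)$ for every $\ell$. So we may arrange that
\begin{equation}\label{eq:filter}
 \EE\|\pi(T_j)(u_j^*wv_j^*)\|_2^2\leq4^{-j}r_j^2\|w\|_2^2\qquad\text{for all }w\in M.
\end{equation}
Take these pairs independent for different $j$, set $c:=\sum_jr_ju_jz_jv_j$, and let $\mu$ be the distribution of $\xi:=(\operatorname{Re}c,\operatorname{Im}c,0,\ldots,0)$. This measure has norm compact support.

Fix $x\in M_{s.a.}^{\oplus n}$, and denote $y:=x+\xi$ and $w:=y_1+iy_2$. The random operator $w_j:=w-r_ju_jz_jv_j$ is independent of $(u_j,v_j)$ and has norm at most $2\|x\|+1$. The algebra $W^*(P,y)$ contains
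\[
 r_j^{-1}\pi(T_j)(u_j^*wv_j^*)=\pi(T_j)z_j+r_j^{-1}\pi(T_j)(u_j^*w_jv_j^*).
\]
The first term on the right is within $2^{1-j}$ of $\zeta_j$. By \eqref{eq:filter}, the expected squared $2$-norm of the second term is at most $4^{-j}(2\|x\|+1)^2$, so this term almost surely tends to zero as $j\to\infty$. Thus almost surely $L^2_\dagger(P\leq M)\subset L^2(W^*(P,y))$, and hence $W^*(P,y)=M$. The set of such $y$ is Borel by the argument in Section~\ref{sec:thm}.\hfill$\blacksquare$

\begin{rem}
The free product structure enters the proof of Theorem~\ref{thm} only through Lemma~\ref{lem:model}. The theorem therefore holds for every separable $\mathrm{II}_1$ factor $M$ containing a copy of $L(\F_\infty)$ all of whose embeddings into matrix ultraproducts extend to $M$. For $M=L(\F_\infty)$ one can take $s$ to be the usual semicircular generators, so that this case does not rely on the isomorphism of the free group factors.

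The results above stop short of a characterization. We do not know whether Connes embeddability can be removed from Theorem~\ref{thm}, or whether its conclusion holds for every factor with infinite $1$-bounded entropy. Nor does Theorem~\ref{thm:contrast} decide whether almost every pair generates the hyperfinite $\mathrm{II}_1$ factor without the help of a fixed subfactor.
\end{rem}

\end{document}
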